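\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The Kac-Watanabe-Gordeev theorem]
{The Kac-Watanabe-Gordeev theorem\\ for skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

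\begin{abstract}
We prove that a finite group of graded automorphisms of a skew
polynomial ring is generated by bireflections whenever its fixed
subring is the quotient of an Artin-Schelter regular algebra by a
regular sequence of normal elements.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Let
$A$ be a noetherian Artin-Schelter (AS) regular algebra of GK-dimension
$n$, and let $G$ be a finite subgroup of its graded automorphism group
$\Aut(A)$. For commutative $A$, Kac and Watanabe \cite{KW} and Gordeev
\cite{Go} proved that $A^G$ can be a complete intersection only if $G$
is generated by elements with $\rank(g-I)\leq 2$. Kirkman, Kuzmanovich
and Zhang \cite{KKZ5} ask whether this theorem survives when $A$ is
noncommutative.

In their formulation the rank is replaced by the \emph{reflection
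number}
$$r(g)=n-(\text{order of the pole of $Tr_A(g,t)$ at $t=1$}),$$
where $Tr_A(g,t)=\sum_i \operatorname{tr}(g|_{A_i})t^i$. One calls $g$
a \emph{reflection} if $r(g)=1$ and a \emph{bireflection} if
$r(g)\leq 2$. They gave a positive answer for down-up algebras, which
have dimension three \cite[Theorem 0.3]{KKZ5}. They did the same for
$k_q[x_1,\dots,x_n]$ with $q\neq\pm1$, by reducing to the commutative
case \cite[Theorem 0.5]{KKZ3}. For permutation groups acting on
$k_{-1}[x_1,\dots,x_n]$ they checked $n\leq 4$ and conjectured the
general case \cite{KKZ4}.

A \emph{classical complete intersection} (cci) is an algebra
$S/(\Omega_1,\dots,\Omega_c)$, where $S$ is noetherian AS regular and
each $\Omega_i$ is homogeneous of positive degree, and regular and
normal modulo its predecessors. It is a \emph{hypersurface} if one can
take $c=1$. We call it a \emph{strict} cci if the $\Omega_i$ can be
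chosen normal in $S$ itself. Commutative complete intersections and
all hypersurfaces are strict. So are the fixed subrings in
\cite[Examples 8.2 and 8.3]{KKZ5}, and those of the symmetric and
alternating groups in \cite{KKZ4}. Our main result holds for all $n$,
all $c$ and all parameters.

\begin{theorem}\label{thm0.1}
Let $A=k_{p_{ij}}[x_1,\dots,x_n]$ be a skew polynomial ring generated
in degree one, and let $G$ be a finite subgroup of $\Aut(A)$. If $A^G$
is a strict cci, then $G$ is generated by bireflections.
\end{theorem}

Together with \cite[Lemma 1.7]{KKZ4}, this proves the conjecture above
for strict complete intersections.

\begin{corollary}\label{cor0.2}
Let $G$ be a group of permutations of the $x_i$. If
$k_{-1}[x_1,\dots,x_n]^G$ is a strict cci, then $G$ is generated by
transpositions and $3$-cycles.
\end{corollary}

Conversely, the fixed subring of such a group is a cci
\cite[Theorem 5.4]{KKZ4}.

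Much of the proof applies more widely. Say that $A$ is of \emph{PBW
type} if it has an exhaustive separated algebra filtration by graded
subspaces whose associated graded ring is a skew polynomial ring, with
generators in any positive degrees. Examples are quantum matrix
algebras, enveloping algebras of finite dimensional positively graded
Lie algebras, homogenized Weyl algebras, and noetherian graded down-up
algebras.

\begin{theorem}\label{thm0.3}
Let $A$ be of PBW type, and suppose that $r(g)\geq2$ for all
$1\neq g\in G$.
\begin{enumerate}
\item If $A^G$ is a strict cci, then $G$ is generated by elements with
$r(g)\leq 3$.
\item If $A^G$ is a hypersurface, then $G$ is generated by bireflections.
\end{enumerate}
\end{theorem}

These results do not settle every form of the question. The theorems
quoted from \cite{KKZ3,KKZ5} assume only that $\Ext^*_{A^G}(k,k)$ has
polynomial growth, whereas we need a strict presentation. We also do
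not know whether $3$ can be replaced by $2$ in Theorem \ref{thm0.3}(1).
The Hilbert series of $A^G$ alone is not enough: Example \ref{ex1.4}
gives a cyclotomic Gorenstein fixed subring that is not a complete
intersection and whose group is not generated by bireflections. This
answers another question of \cite{KKZ5}.

The classical proof rests on Grothendieck's purity theorem. In its
place we study $C=A^R$ as a module over $B=A^G$, where $R$ is generated
by the elements of small reflection number. The lifting method of
Auslander, Ding and Solberg \cite{ADS} gives $R=G$ if $\Ext^2_B(C,X)=0$
for every twist $X$ of $C$ by an automorphism of $B$. We control these
twists through a freeness criterion for semistable modules, proved in
Section \ref{sec2}, and obtain Theorem \ref{thm0.3} in Section
\ref{sec3}. Elements with $r(g)=3$ can make $\Ext^2$ nonzero. For skew
polynomial rings we classify them in Section \ref{sec4}, localize along
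their fixed spaces in Section \ref{sec5}, and show in Section
\ref{sec6} that they are products of bireflections. The classical
theorem is used only in dimension three.

\section{Preliminaries}\label{sec1}

From now on $A$ is a noetherian connected graded Auslander regular
Cohen-Macaulay domain; algebras of PBW type have these properties. The
generators of a skew polynomial ring may have any positive degrees.
Unless stated otherwise, modules are finitely generated graded right
modules. We write $s=1-t$.

For an $A$-module $M$, put $M^*=\Hom_A(M,A)$ and $q_M=H_M/H_A$, where
$H$ denotes the Hilbert series. The order of vanishing of the Laurent
polynomial $q_M$ at $t=1$ is the \emph{codimension} of $M$. It equals
$n-\GKdim M$, and also the least $i$ with $\Ext^i_A(M,A)\neq0$. Hence a
map whose kernel and cokernel have codimension $\geq2$ induces an
isomorphism of duals. By the Auslander condition, a module of
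projective dimension $\leq d$ has no nonzero submodule of codimension
$>d$; see \cite{Le}.

The ring $B=A^G$ is noetherian, and on each side $A$ is a finitely
generated $B$-module of depth $n$ \cite[Section 3]{JoZ}. For a
representation $U$ of $G$, put $M(U)=(U\otimes A)^G$. This $B$-module
is a summand of a direct sum of copies of $A$.

Let $G_j$ be the normal subgroup generated by the elements with
$r(g)\leq j$. Given a normal subgroup $R$ of $G$, we write
$$\Gamma=G/R,\qquad m=|\Gamma|,\qquad C=A^R=M(k^\Gamma),$$
where $k^\Gamma$ is the space of functions on $\Gamma$. The first lemma
is a relative form of an argument of Li and Zhu
\cite[Theorem 3.7 and Remark 3.8]{LZ}.

\begin{lemma}\label{lem1.1}
Suppose $R\supset G_j$. If $Z$ is a left or right $A$-module with a
compatible $G$-action, then $H_{Z^R}=mH_{Z^G}+O(s^{j+1-n})$.
\end{lemma}

\begin{proof}
A finite equivariant free resolution shows that $Tr_Z(g,t)$ is a
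Laurent polynomial times $Tr_A(g,t)$. Now use
$H_{Z^R}-mH_{Z^G}=-|R|^{-1}\sum_{g\notin R}Tr_Z(g,t)$.
\end{proof}

\begin{lemma}\label{lem1.2}
Suppose $R\supset G_j$ with $j\geq1$.
\begin{enumerate}
\item The kernel and cokernel of $C\otimes_BA\to k^\Gamma\otimes A$,
and the modules $\Tor_i^B(C,A)$ for $i>0$, have codimension $>j$.
\item $\Ext^i_B(C,A)=0$ for $0<i<j$.
\item $H_C/H_B=m+O(s^{j+1})$. If $\pd_BC<\infty$, then $R=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Map $A\otimes_BA\to k^G\otimes A$ by
$a\otimes a'\mapsto(g\mapsto g(a)a')$. Let $A\#G$ act on the first
factor of the source, and on the target by $(a\phi)(g)=g(a)\phi(g)$ and
$(h\phi)(g)=\phi(gh)$. The map is $A\#G$-linear and is bijective on
$G$-invariants. Also $\Tor_i^B(A,A)^G=\Tor^B_i(B,A)=0$ for $i>0$. So
each module in question is $Z^R$ for a left $A\#G$-module $Z$ with
$Z^G=0$, and Lemma \ref{lem1.1} applies.

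(2) Let $\Delta$ be the cone of $C\otimes^L_BA\to k^\Gamma\otimes A$. Then
\begin{equation}\label{E1.2.1}\tag{E1.2.1}
\Ext^i_B(C,A)=\Ext_A^{i+1}(\Delta,A)\qquad (i>0),
\end{equation}
which vanishes for $i<j$ by (1).

(3) The first claim is Lemma \ref{lem1.1} for $Z=A$. If
$\pd_BC<\infty$, then $C$ is free by the Auslander-Buchsbaum formula
\cite{Jo}. The degrees $a_i\geq0$ of a basis satisfy
$\sum t^{a_i}=m+O(s^2)$. So they all vanish, and $m=\dim C_0=1$.
\end{proof}

A \emph{twist} of a $B$-module $M$ is a degree shift of
$M_\sigma=M\otimes_BB_\sigma$, where $\sigma\in\Aut(B)$.

\begin{lemma}\label{lem1.3}
Let $B=S/I$ be a strict cci, with $I=(\Omega_1,\dots,\Omega_c)$, and let
$M$ be a $B$-module.
\begin{enumerate}
\item Each $I^l/I^{l+1}$ is a direct sum of shifts of bimodules $B_\sigma$.
\item Each $\Tor_i^S(M,B)$ is a direct sum of twists of $M$.
\item The Betti numbers of $M$ have polynomial growth.
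\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is a normal element of degree $d$ in a connected graded algebra
$D$, then $H_D\leq H_{D/(f)}/(1-t^d)$ coefficientwise, with equality
exactly when $f$ is regular. So the $\Omega_i$ form a regular sequence
in any order. Write $\Omega_i\Omega_j=\Omega_j\sigma_j(\Omega_i)$ with
$\sigma_j\in\Aut(S)$. As $\Omega_j$ is regular modulo $\Omega_i$ for
$i\neq j$, we get $\sigma_j(\Omega_i)\in k\Omega_i$. Thus the
$\Omega_i$ commute up to scalars, and the $\sigma_j$ act on $B$.

The monomials of length $l$ in the $\Omega_i$ generate $I^l/I^{l+1}$.
They form a basis over $B$ because
$H_S=H_B/\prod(1-t^{\deg\Omega_i})$. This gives (1). The tensor product
over $S$ of the complexes $\Omega_iS\to S$ resolves $B$, and its
differential vanishes after applying $M\otimes_S-$. This gives (2).
Finally, the change of rings sequence for a regular normal element $f$
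gives $b_i^{D/(f)}(M)\leq b_i^D(M)+b_{i-2}^{D/(f)}(M)$, and (3) follows
by induction on $c$.
\end{proof}

\begin{example}\label{ex1.4}
Let $\zeta$ be a primitive eighth root of unity. Let $G$ act on the
commutative ring $k[x,y,z,w]$ with generators
$$\operatorname{diag}(1,1,-1,1),\quad \operatorname{diag}(1,1,1,\zeta^2),
\quad \operatorname{diag}(-1,-1,\zeta^2,\zeta).$$
The first two generate a subgroup of index two, and every other element
has $r(g)=4$. So $G\neq G_2$. The fixed subring is spanned by the
monomials of even length in $x,y,z^2,w^4$. It is Gorenstein of
codimension $6$ with $20$ minimal relations, so it is not a complete
intersection. Yet its Hilbert series is cyclotomic:
$$\frac{1+t^2+2t^3+2t^5+t^6+t^8}{(1-t^2)^2(1-t^4)(1-t^8)}
=\frac{(1+t^2)(1+t^3)^2}{(1-t^2)^2(1-t^4)(1-t^8)}.$$
\end{example}

\section{Semistable modules}\label{sec2}

The \emph{slope} of a nonzero torsionfree $A$-module $N$ is
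$\mu(N)=q_N'(1)/q_N(1)$, so that $\mu(A(-a))=a$. We call $N$
\emph{semistable} if no nonzero submodule has smaller slope. A torsion
module has $q'(1)\leq0$, with equality exactly when its codimension is
$\geq2$. A rank $\rho$ submodule of $A^m$ embeds in $A^\rho$ by a
projection, so $A^m$ is semistable.

It follows as for sheaves that $N$ has a unique largest submodule $N'$
of minimal slope. The quotient $N''=N/N'$ is torsionfree, and its
nonzero submodules have slope $>\mu(N')$. By uniqueness, $N'$ is stable
under semilinear automorphisms of $N$. In particular, semistability is
preserved by extension of a perfect base field.

\begin{proposition}\label{pro2.1}
Let $A$ be of PBW type. If $N$ is a semistable $A$-module with
$q_N=m+O(s^3)$, then $N^*\cong A^m$.
\end{proposition}

We first recall the description of a skew polynomial ring as a cocycle
twist; compare \cite{Dv}. Suppose $A$ is a skew polynomial ring on
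$V=\bigoplus_aV_a$, with $xy=p_{ab}yx$ for $x\in V_a$ and $y\in V_b$.
Suppose that $p_{ab}^\nu=1$ for all $a,b$, where $\nu\neq0$ in the base
field. Let $\cO$ be the semisimple algebra with generators $e_a$ of
degree zero and relations $e_a^\nu=1$ and $e_ae_b=p_{ab}e_be_a$. Put
$\wt A=k[V]\otimes\cO$, where $k[V]$ is the symmetric algebra of $V$.
Let $T$ be the group of tuples $(\tau_a)$ of $\nu$th roots of unity,
acting on $V_a$ by $\tau_a$ and on $e_a$ by $\tau_a^{-1}$. Sending
$x\in V_a$ to $x\otimes e_a$ gives
\begin{equation}\label{E2.1.1}\tag{E2.1.1}
A=\wt A^{\,T}.
\end{equation}
The monomials in the $e_a$ are units that normalize $A$, and they form
a basis of $\wt A$ over $A$.

\begin{lemma}\label{lem2.2}
Proposition \ref{pro2.1} holds for a skew polynomial ring over
$\overline{\mathbb F}_\ell$ whose generators have degrees prime to $\ell$.
\end{lemma}

\begin{proof}
First let $A$ be commutative and generated in degree one. If $n\leq2$,
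then $N^{**}$ is free and semistable of slope zero, as required. If
$n\geq3$, then $N^{**}$ defines a reflexive slope semistable sheaf on
$\mathbb P^{n-1}$ with $\mathrm{ch}_1=\mathrm{ch}_2=0$. On projective
space, semistable sheaves are strongly semistable \cite{MR}. A
reflexive strongly semistable sheaf with
$\mathrm{ch}_1=\mathrm{ch}_2=0$ is a numerically flat vector bundle
\cite[Theorem 4.1 and Section 5]{La}. Such a bundle is trivial on every
line, hence trivial.

For a weighted polynomial ring, adjoin roots of the variables to obtain
one generated in degree one. This extension is flat and generically
Galois. A saturated Galois stable submodule of the extension of $N$ is
therefore extended from $N$. So semistability is preserved, and
freeness descends.

In general, put $\wt N=N\otimes_A\wt A$. As an $A$-module it is a
direct sum of copies of $N$ twisted by automorphisms, so it is
semistable. Its largest $k[V]$-submodule of minimal slope is stable
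under the $e_a$, hence is an $A$-submodule. Since $H_A=H_{k[V]}$, it
follows that $\wt N$ is semistable over $k[V]$. As $\cO$ is Frobenius,
$$\wt A\otimes_AN^*\cong\Hom_{k[V]}(\wt N,k[V]).$$
By the commutative case this module is free over $k[V]$ and generated
in degree zero. It is projective over $\wt A$ because $\cO$ is
semisimple. So it is free over $A$ and generated in degree zero, and so
is its summand $N^*$.
\end{proof}

The next proof follows Langton's argument for sheaves \cite{Lt}.

\begin{lemma}\label{lem2.3}
Let $\cA$ be a connected graded algebra over a complete discrete
valuation ring with uniformizer $\pi$, finite and free in each degree.
Suppose that $\bar A=\cA/(\pi)$ is a skew polynomial ring. If
Proposition \ref{pro2.1} holds for $\bar A$, then it holds for
$\cA[\pi^{-1}]$.
\end{lemma}

\begin{proof}
Embed $N$ in a free module, and let $\cN_0$ be its intersection with
the corresponding free $\cA$-module. Then $N_0=\cN_0/\pi\cN_0$ is
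torsionfree. If $N_i=\cN_i/\pi\cN_i$ is not semistable, put
$\cN_{i+1}=\ker(\cN_i\to N_i'')$. There is an exact sequence
$$0\to N_i''\to N_{i+1}\to N_i'\to0,$$
and all the $N_i$ have the Hilbert series of $N$.

Suppose the process never stops. The sequence shows that
$\mu(N'_{i+1})\geq\mu(N'_i)$, and that equality forces
$N'_{i+1}\cap N_i''=0$. These slopes are negative with denominators at
most $m$. So eventually the slopes, and then the ranks, of the $N_i'$
are constant. From then on $N_i''\to N_{i+1}''$ is injective with
cokernel of codimension $\geq2$. These modules form an ascending chain
in their common double dual, so the maps are eventually bijective.

The maps are given by multiplication by $\pi$. Hence, for large $i$,
each $\cN_i/\cN_{i+l}$ is flat modulo $\pi^l$ with special fibre
$N_i''$. Taking the limit over $l$ in each degree gives a quotient of
$\cN_i$ without $\pi$-torsion whose special fibre is $N_i''$. Its
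generic fibre is a quotient of $N$ of positive slope, a contradiction.

So some $N_i$ is semistable, and $N_i^*\cong\bar A^m$. Then
$N_i^{**}/N_i$ has codimension $\geq3$, whence
$\Ext^1_{\bar A}(N_i,\bar A)=0$. By Nakayama's lemma,
$\Ext^1_{\cA}(\cN_i,\cA)=0$. Thus $\cN_i^*/\pi\cN_i^*=N_i^*$, and
$\cN_i^*\cong\cA^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro2.1}]
Extend scalars to $k((\pi))$ and apply Lemma \ref{lem2.3} to the Rees
algebra over $k[[\pi]]$. This reduces us to a skew polynomial ring.
Then $A$ and $N$ are defined over a finitely generated field. By
\cite{Ca}, for infinitely many primes $\ell$ this field embeds in
$\mathbb Q_\ell$ with the $p_{ij}$ mapping to units. Apply Lemma
\ref{lem2.3} over $\mathbb Z_\ell$, and then Lemma \ref{lem2.2}.
\end{proof}

\section{Proof of Theorem \ref{thm0.3}}\label{sec3}

In this section $A$ is of PBW type, $G_1=\{1\}$, and $B=S/I$ is a
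strict cci. By Rees's lemma, $B$ is AS Gorenstein.

\begin{proposition}\label{pro3.1}
Let $R\supset G_2$ and $X=C_\sigma$, where $\sigma\in\Aut(B)$. Then
$(X\otimes_BA)^*\cong A^m$, and $X\cong M(U)$ for some
$m$-dimensional representation $U$ of $G$.
\end{proposition}

\begin{proof}
Let $G$ act on the first factor of $Z=A_\sigma\otimes_BA$. Then
$Z^R=X\otimes_BA$, and $Z^G\cong A$ as a right $A$-module. The right
torsion submodule of $Z$ is a left $A\#G$-submodule with no nonzero
$G$-invariants. By Lemma \ref{lem1.1}, the torsion submodule of
$X\otimes_BA$ has codimension $\geq3$, and the quotient $N$ by this
submodule has $q_N=m+O(s^3)$.

Now let $G$ act on the second factor. Since $X$ is torsionfree over
$B$, we have $N^G=X$. The submodule $N'$ of Section \ref{sec2} is
$G$-stable. Its invariants $Y$ form a submodule of $X$, and hence also
a submodule of $C$. The $A$-submodule $YA$ of $k^\Gamma\otimes A$ again
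has invariants $Y$. Apply Lemma \ref{lem1.1} to $N'$ and to $YA$, with
$j=1$ and the trivial subgroup. It gives $q_{N'}=q_{YA}+O(s^2)$, so
$\mu(N')=\mu(YA)\geq0$. Thus $N$ is semistable. By Proposition
\ref{pro2.1}, $N^{**}=U\otimes A$, where $U$ is its degree zero part.

We obtain an inclusion $X\subset M(U)$ and maps
$$X\otimes_BA\to M(U)\otimes_BA\to U\otimes A.$$
The composite induces an isomorphism of duals. So does the second map,
by Lemma \ref{lem1.1}, because it is bijective on invariants. Taking
invariants of the duals gives $\Hom_B(M(U),B)\cong\Hom_B(X,B)$. Both
$X$ and $M(U)$ have depth $n$ over the AS Gorenstein ring $B$, so both
are reflexive. Hence $X=M(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
(1) Take $R=G_3$. By Lemmas \ref{lem1.2}(2) and \ref{lem1.3}(1) and
Proposition \ref{pro3.1},
$$\Ext^2_B(C,C\otimes_BI^l/I^{l+1})=0\qquad(l\geq1).$$
Let $F$ be the minimal free resolution of $C$ over $B$. Suppose $F$ has
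been lifted to a complex of free $S/I^l$-modules, and lift its
differential to a map $\partial$ over $S/I^{l+1}$. Then $\partial^2$ is
a chain map $F\to F\otimes_BI^l/I^{l+1}$ of cohomological degree two.
By the displayed vanishing it equals $\partial h+h\partial$ for some
$h$, and $\partial-h$ is a differential.

In the limit we obtain a minimal complex of free $S$-modules lifting
$F$. Its $I$-adic filtration is finite in each degree, with factors
$F\otimes_BI^l/I^{l+1}$, so it is a resolution. It has finite length
because $S$ has finite global dimension. Thus $\pd_BC<\infty$, and
$R=G$ by Lemma \ref{lem1.2}(3).

(2) We use an Euler characteristic, in the spirit of Dao's work on
commutative hypersurfaces \cite{Da}. Take $R=G_2$, and let
$B=S/(\Omega)$ with $\deg\Omega=d$. By the Auslander-Buchsbaum formula
$\pd_SC=1$, so there is an exact sequence
$$0\to L\to F_1\to F_0\to C\otimes_BA\to0$$
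with $F_0$ and $F_1$ free over $A$ and $L=\Tor_1^S(C,A)$ reflexive.
Change of rings gives an exact sequence
$$\Tor^B_2(C,A)\to C_\sigma(-d)\otimes_BA\to L\to\Tor_1^B(C,A)\to0.$$
By Lemma \ref{lem1.2}(1) and Proposition \ref{pro3.1},
$L\cong A(-d)^m$. So $C\otimes_BA$ has projective dimension $\leq2$,
and it has no nonzero submodule of codimension $\geq3$. It therefore
embeds in $k^\Gamma\otimes A$, with a cokernel $Q$ of projective
dimension $\leq3$. By Lemma \ref{lem1.2}(3),
$$q_Q=m-mt^d-H_C/H_S=(1-t^d)(m-H_C/H_B)=O(s^4).$$
Thus $Q$ has codimension $\geq4$, and so $Q=0$. Comparing degree zero
parts gives $m=1$.
\end{proof}

\begin{remark}
If the $\Omega_i$ are central, no twists occur. Part (1) then holds for
every $A$ as in Section \ref{sec1} and every finite group $G$.
\end{remark}

\section{Automorphisms of skew polynomial rings}\label{sec4}

From now on $A$ is a skew polynomial ring. For generators of degree
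one, the following block decomposition is in \cite[Section 3]{KKZ2}.

\begin{lemma}\label{lem4.1}
The algebra $A$ is a skew polynomial ring on a space
$V=\bigoplus_aV_a$, with relations $xy=p_{ab}yx$ for $x\in V_a$ and
$y\in V_b$, such that each \emph{block} $V_a$ lies in one degree and $G$
permutes the blocks. If an element of $G$ interchanges $V_a$ and $V_b$
and preserves the other blocks, then $p_{ab}=-1$.
\end{lemma}

\begin{proof}
For $\phi\in\Aut(A)$ put
$A_\phi=\{f: fa=\phi(a)f\text{ for all }a\}$. Let $0\neq f\in A_\phi$ be
homogeneous, and write $f=x_i^jf'$ with $f'\notin(x_i)$. Then $f'$ is
normal. Since $A/(x_i)$ is a domain, conjugation by $f'$ preserves
$(x_i)$. So $\phi$ is diagonal, and $A_\phi$ is spanned by monomials.

Thus $A=\bigoplus A_\phi$, and $G$ permutes the summands. Elements of
$A_\phi$ and $A_\psi$ commute up to a scalar depending only on
$(\phi,\psi)$, which is $1$ if $\phi=\psi$. By averaging, choose a
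$G$-stable complement $V$ to $(A_{\geq1})^2$ in $A_{\geq1}$ that is
compatible with this decomposition and with the grading. The blocks
are the nonzero spaces $V\cap A_\phi\cap A_d$.

In the last assertion, $p_{ab}=p_{ba}=\pm1$ and $p_{ac}=p_{bc}$ for all
other $c$. So $p_{ab}=1$ would force $V_a=V_b$.
\end{proof}

Suppose $g$ cyclically permutes $l$ blocks $V_1,\dots,V_l$ of degree
$d$. Then $\eta=\prod_{j}p_{1j}=\pm1$, since $p_{1,1+j}=p_{1,1-j}^{-1}$
with indices modulo $l$. Only the components of multidegree
$(j,\dots,j)$ contribute to the trace of $g$ on the subalgebra these
blocks generate. Reordering the factors of such a component produces
the sign $\eta^{j^2}=\eta^j$. So this trace is
$\det(1-\eta t^{ld}g^l|_{V_1})^{-1}$.

Consequently $Tr_A(g,t)$ is a product of factors
$(1-\theta t^{ld})^{-1}$, which we denote by $(l,\theta)$. The
homological determinant is read off from the expansion of the trace at
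infinity \cite[Lemma 2.6]{JoZ}, and $(l,\theta)$ contributes
$(-1)^{l-1}\theta$ to it. The factor $(1,1)$ contributes nothing to
$r(g)$. The other factors that can occur when $r(g)\leq3$ are listed
below, with $\theta\neq1$.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
\text{factor}&(1,\theta)&(2,1)&(2,\theta)&(3,1)&(3,\theta)&(4,1)\\ \hline
r&1&1&2&2&3&3\\ \hline
\hdet&\theta&-1&-\theta&1&\theta&-1\\ \hline
\end{array}$$
\begin{center}Table 1: Contributions to $r(g)$ and $\hdet g$\end{center}

\medskip

Call a subspace $V'\subset V$ \emph{split} if it is the sum of its
intersections with the blocks. Let $G(V')$ be the subgroup of elements
that preserve $V'$ and act trivially on $V/V'$.

\begin{lemma}\label{lem4.2}
Let $g\in G$ have $\hdet g=1$.
\begin{enumerate}
\item If $g\neq1$, then $r(g)\geq2$. If $r(g)=2$, then the value of
$s^{n-2}Tr_A(g,t)$ at $t=1$ is totally positive.
\item If $r(g)=3$, then one of the following holds.
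\begin{enumerate}
\item[(I)] $g\in G(V')$ for a split subspace $V'$ of dimension three.
\item[(II)] There are blocks $kx$ and $ky$ with $xy=-yx$, $g(x)=y$ and
$g(y)=-x$. The other blocks are $g$-stable, and $g-1$ has rank two on
their sum.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We use Table 1. No factor with $r=1$ has trivial $\hdet$. If $r(g)=2$,
the nontrivial factors are $(1,\theta)(1,\theta^{-1})$, $(1,-1)(2,1)$,
$(2,1)(2,1)$, $(2,-1)$ or $(3,1)$. This gives (1). If $r(g)=3$, they
are three factors with $l=1$, or $(2,\theta)(1,\theta')$, or
$(2,1)(1,\theta)(1,\theta')$. The first two possibilities give (I), and
the last gives (II).
\end{proof}

\begin{lemma}\label{lem4.3}
Suppose that $\hdet$ is trivial on $G$ and that $B$ is a strict cci.
Let $R=G_2$. There is a complex $K$ of finitely generated free
$B$-modules, in finitely many homological degrees $0,\dots,d$, with
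$H_0(K)=C$ and $H_i(K)\cong M(U_i)$ as ungraded modules. Here the $U_i$
are representations of $\Gamma$.
\end{lemma}

\begin{proof}
Take $K=C\otimes^L_SB$. By Lemma \ref{lem1.3}(2) and Proposition
\ref{pro3.1}, it is enough to show that $R$ acts trivially on $U$ when
$M(U)\cong C_\sigma$. Equality of Hilbert series gives
$\sum_g(\chi_U(g)-\chi_{k^\Gamma}(g))Tr_A(g,t)=0$. Take the coefficient
of $s^{2-n}$. By Lemma \ref{lem4.2}(1), a positive linear combination
of the numbers $\chi_U(g)-m$ with $r(g)=2$ is zero. Since $\dim U=m$,
each of these elements acts trivially.
\end{proof}

\section{Localization}\label{sec5}

The complex $K$ is essentially a quasi-projective resolution of $C$ in
the sense of \cite{GJT}. We exploit it through the following lemma.

\begin{lemma}\label{lem5.1}
Let $D=\prod_{j\geq0}D_j$ be the completion of a noetherian
$\mathbb N$-graded ring, and let $M_0,\dots,M_d$ be completions of
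finitely generated $\mathbb N$-graded modules. Suppose that
$\Ext^i_D(M_a,M_b)$ lies in negative degrees for all $a,b$ and all
$i>0$. Let $K$ be a complex of projective $D$-modules in homological
degrees $0,\dots,d$, not necessarily graded, with $H_a(K)\cong M_a$.
Then the degree zero part of $M_0$ has projective dimension $\leq d$
over $D_0$.
\end{lemma}

\begin{proof}
Let $F_a$ be the completion of a resolution of $M_a$ by finitely
generated $\mathbb N$-graded free modules. By the truncation triangles,
$K$ is quasi-isomorphic to $\bigoplus_aF_a[a]$ with a differential
$\partial+\sum_{l\geq1}\theta_l$. Here $\partial$ is the sum of the
differentials of the $F_a[a]$, and $\theta_l$ consists of maps
$F_a\to F_{a+l}$ of cohomological degree $l+1$.

We may assume that every $\theta_l$ has only components of negative
degree. Indeed, suppose this holds for the indices less than $l$. From
$[\partial,\theta_l]=-\sum\theta_i\theta_{l-i}$, the part of $\theta_l$
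of degree $\geq0$ is a cocycle. By hypothesis it equals $[\partial,h]$
for some $h$. Conjugation by $1+h$ removes it and does not change the
earlier maps.

Let $Y$ be a left $D_0$-module, viewed as a $D$-module. Consider the
degree zero part of $F_0\otimes_DY$. The $\theta_l$ vanish on it, since
they lower degrees. They also have no component with target $F_0$. So
it is a direct summand of the complex $K\otimes_D^LY$. Its homology is
$\Tor^{D_0}_*((M_0)_0,Y)$, which therefore vanishes above $d$.
\end{proof}

Keep the hypotheses of Lemma \ref{lem4.3}. To localize, we first pass
to positive characteristic, where $A$ is finite over its center. The
algebra $A$, the action, the complex $K$ and the isomorphisms
$H_i(K)\cong M(U_i)$ are defined over a finitely generated subring of
$k$ in which $2|G|$ is invertible. The $M(U_i)$ are projective over
this subring, so the isomorphisms survive specialization to
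$\overline{\mathbb F}_\ell$.

After inverting a further element, we may assume that any given split
subspace $V'$ and its group $G(V')$ are preserved. By spreading out
part of a minimal resolution, we may also preserve any finitely many
given Betti numbers. Lemmas \ref{lem1.1} and \ref{lem1.2}(1) remain
valid, with Brauer characters in place of traces. Whenever we use the
constructions of this section, $k$ denotes $\overline{\mathbb F}_\ell$.

The $p_{ab}$ are now roots of unity, so \eqref{E2.1.1} applies. Let $G$
act on $\cO$ by permuting the $e_a$. Then
$M(U)=(U\otimes\wt A)^{T\rtimes G}$.

Let $V^\circ\subset V$ be a subspace of dimension three. Let $v$ be a
general point of its zero set $W\subset\operatorname{Spec}k[V]$. The
stabilizer $\Sigma$ of $v$ in $T\rtimes G$ consists of the elements
that act trivially on $V/V^\circ$. Put
$\wh A=\wh{k[V]}_v\otimes\cO$. Completion over the central subring
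$k[V]^{T\rtimes G}$ at the image of $v$ turns $M(U)$ into
$(U\otimes\wh A)^\Sigma$.

We shrink $\Sigma$ in two steps. First choose a central idempotent
$\varepsilon\in\cO$ whose distinct $\Sigma$-conjugates are orthogonal,
and let $\Sigma_\varepsilon$ be its stabilizer. Then
$(\varepsilon\wh A)^{\Sigma_\varepsilon}$ is a direct factor of
$\wh A^\Sigma$. Next choose some units of $\varepsilon\cO$ on which
$\Sigma_\varepsilon$ acts by characters, and let $\Sigma_1$ be the
subgroup fixing them. Put
$$\wh B=(\varepsilon\wh A)^{\Sigma_1}.$$
Every character of $\Sigma_\varepsilon/\Sigma_1$ is afforded by a
monomial in these units. So $\wh B$ is a crossed product over
$(\varepsilon\wh A)^{\Sigma_\varepsilon}$. It follows that $\wh B$ is
flat over $B$, and that
$$M(U)\otimes_B\wh B=(U\otimes\varepsilon\wh A)^{\Sigma_1}.$$

\begin{proposition}\label{pro5.2}
Suppose that $\Sigma_1$ preserves a line $kw\subset V^\circ$. Then
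$(k^\Gamma\otimes\varepsilon\wh A/(w))^{\Sigma_1}$ has projective
dimension $\leq d$ over $(\varepsilon\wh A/(w))^{\Sigma_1}$.
\end{proposition}

\begin{proof}
Choose a $\Sigma_1$-stable complement to $kw$ in $V$, and grade by the
exponent of $w$. Put $\wh C=C\otimes_B\wh B$. We apply Lemma
\ref{lem5.1} to $K\otimes_B\wh B$. Each of its homology modules is a
graded summand of a sum of copies of $\wh C$, and also of a sum of
copies of $\varepsilon\wh A$. So it suffices to show that
$\Ext^i_{\wh B}(\wh C,\varepsilon\wh A)$ lies in negative degrees for
$i>0$.

Let $\wh\Delta$ be the cone of
$\wh C\otimes^L_{\wh B}\varepsilon\wh A\to k^\Gamma\otimes\varepsilon\wh A$.
It is a flat base change of the complex $\Delta$ in \eqref{E1.2.1}. Let
$\Lambda$ be the quotient of $A\#G$ by the ideal generated by
$\sum_gg$. By the proof of Lemma \ref{lem1.2}(1), all the homology of
$\Delta$ is supported, over $k[V]^{T\rtimes G}$, on the support of
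$\Lambda^R$. This closed set has dimension $\leq n-3$ by Lemma
\ref{lem1.1}. Since $v$ is general in $W$, its preimage is contained in
$W$ near $v$. Hence the homology of $\wh\Delta$ is killed by a power of
$w$.

Each homology module of $\wh\Delta$ thus has a finite filtration whose
factors $Y$ are killed by $w$ and lie in a single degree $j\geq0$. For
such a factor, Rees's lemma shows that
$\Ext^*_{\varepsilon\wh A}(Y,\varepsilon\wh A)$ lies in degree $-j-1$.
The claim now follows as in \eqref{E1.2.1}.
\end{proof}

\section{Proof of Theorem \ref{thm0.1}}\label{sec6}

\begin{proposition}\label{pro6.1}
Suppose that $\hdet$ is trivial on $G$ and that $B$ is a strict cci.
Then every $g\in G$ with $r(g)=3$ lies in $R=G_2$.
\end{proposition}

\begin{proof}
First let $g$ be of type (I). Put $P=G(V')$, let $A'$ be the subalgebra
generated by $V'$, and put $B'=(A')^P$. Choose a $P$-stable split
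complement $V''$ to $V'$.

In Section \ref{sec5} take $V^\circ=V'$ and $\varepsilon=1$. The group
$\Sigma$ preserves each block $V_a\not\subset V'$, and we choose the
corresponding $e_a$ as our units. Let $\cO''$ be the algebra they
generate. Then $\Sigma_1=T'\rtimes P$, where $T'$ is the factor of $T$
belonging to the blocks contained in $V'$. Therefore $\wh B$ is a
central completion of $B'\otimes\cO''\otimes k[V'']$, with twisted
multiplication. In particular $\wh B$ is flat over $B'$, and
$$M(U)\otimes_B\wh B=(U\otimes A')^P\otimes_{B'}\wh B.$$
The group $P$ permutes the nonzero spaces $V'\cap V_a$, so one of Cases
1--3 occurs.

\medskip\noindent
{\bf Case 1:} \emph{$P$ preserves a line $kw$ in some $V'\cap V_a$.}
Put $A^0=A'/(w)$. The description above also holds modulo $w$, with
$A^0$ in place of $A'$. Apply Proposition \ref{pro5.2} and compute Tor
against the quotient $\cO''$. We find that the $(d+1)$st Betti number
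of $(k^\Gamma\otimes A^0)^P$ over $(A^0)^P$ vanishes. We may assume
that specialization preserved this number.

So in characteristic zero the summand $(A^0)^{P\cap R}$ has finite
projective dimension over $(A^0)^P$. An element of $P$ with reflection
number $\leq1$ on $A^0$ is a bireflection of $A$, and so lies in
$P\cap R$. By Lemma \ref{lem1.2}(3), $P\subset R$.

\medskip\noindent
{\bf Case 2:} \emph{$V'$ lies in one block.}
Here $A'$ is commutative. The completion of the $B$-module $A/V'A$ has
$Y=(\wh A/(V'))^{T'}=k\otimes_{B'}\wh B$ as a summand. Since $\wh B$ is
a crossed product over $\wh A^\Sigma$ by a group of invertible order,
$Y$ is a summand of $(A/V'A)\otimes_B\wh B$. Computing Tor against
$\cO''$ gives
$$b_i^{B'}(k)\leq b_i^B(A/V'A).$$
For each $i$ we can choose a specialization that preserves both sides,
so the inequality holds in characteristic zero.

By Lemma \ref{lem1.3}(3), the Betti numbers of $k$ over the commutative
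ring $B'$ have polynomial growth. Hence $B'$ is a complete intersection
\cite{Gu}. By \cite{KW,Go}, $P$ is generated by bireflections.

\medskip\noindent
{\bf Case 3:} \emph{$P$ permutes three blocks $kx,ky,kz$ transitively.}
By Table 1, every element of $P$ that induces a $3$-cycle is a
bireflection. So $R$ contains these elements, and hence all diagonal
elements of $P$.

Otherwise we may assume $g(x)=ay$, $g(y)=bx$ and $g(z)=cz$. Then
$xy=-yx$ and $abc=\hdet g=1$. The diagonal element $g^2$ multiplies $x$
by $c^{-1}$, so one of its conjugates $h$ multiplies $z$ by $c^{-1}$.
Now $gh$ fixes $z$ and is a bireflection. Thus $g\in R$.

\medskip\noindent
{\bf Case 4:} \emph{$g$ is of type {\rm(II)}.}
Suppose $g\notin R$. Let $V'$ now be the two dimensional image of $g-1$
on the sum of the blocks other than $kx$ and $ky$, and put $P=G(V')$.
Then $P\subset R$, $g$ normalizes $P$, and $g^4\in P$. No element of
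$gP$ is a bireflection.

We claim that $\langle g,P\rangle$ acts diagonally on a basis $z,w$ of
$V'$ whose members lie in blocks. Suppose $V'$ meets two blocks. If
$h\in P$ interchanged them, then $gh$ would have factors $(2,1)(2,1)$,
by Table 1, and would be a bireflection. So the claim holds.

Suppose $V'$ lies in one block. Then $P\subset SL(V')$, and the
elements of $gP$ have determinant $-1$ on $V'$. None has trace zero,
since it would be a bireflection. If the image of $P$ in $PGL_2$ is not
cyclic, Klein's list shows that the images of $P$ and
$\langle g,P\rangle$ are equal, or are dihedral groups with index two,
or are $A_4\subset S_4$. In each case the image of $gP$ contains an
involution, which has trace zero. So $P$ is diagonalizable. If $P$ is
scalar, diagonalize $g$. Otherwise $g$ permutes the two eigenlines of
$P$, and it fixes them because its trace is nonzero. This proves the
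claim.

Let $l=|P|$, and write $g(z)=\lambda z$. Then $\lambda^{4l}=1$. Also
$\lambda^l\neq1$, since an element of $gP$ fixing $z$ would be a
bireflection.

Now use Section \ref{sec5} with $V^\circ=\langle u,z,w\rangle$, where
$u=x-y$. The group $\Sigma$ permutes $\{x,y\}\subset k[V]$. It contains
the element $\gamma\in Tg$ that agrees with $g$ on the other blocks and
satisfies
$$\gamma:\quad x\leftrightarrow y,\qquad e_x\mapsto e_y,\qquad
e_y\mapsto-e_x.$$
The element $e_x^{-2}e_y^2$ is central in $\cO$. Let $\varepsilon$ be
the idempotent for its eigenvalue $1$. As units take $e_x^2$, $e_xe_y$,
and the $e_a$ for the remaining blocks not contained in $V'$. The
monomial transformations of $e_x,e_y$ that fix $e_x^2=e_y^2$ and
$e_xe_y$ are the powers of $\gamma$. So
$\Sigma_1=T'P\langle\gamma\rangle$, where $T'$ again belongs to the
blocks contained in $V'$.

Put $E=(\varepsilon\wh A/(w))^{T'P}$ and $\bar z=(z\otimes e_z)^l$,
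where $e_z$ belongs to the block of $z$. Then $E$ is a skew power
series ring in $u$ and $\bar z$ over a ring $\bar E$. The ring $\bar E$
is a power series ring, in central $\gamma$-fixed variables, over the
algebra generated by the $\varepsilon e_a$ with $V_a\not\subset V'$.

Fix $i$ with $i^2=-1$, taking $i=\lambda^l$ unless $\lambda^l=-1$. For
$j\in\mathbb Z/4$, let $E_j$ be the $i^j$-eigenspace of $\gamma$. Since
$g$ has order $2$ or $4$ in $\Gamma$, the $E_0$-module $E_2$ is a
summand of $(k^\Gamma\otimes E)^\gamma$. By Proposition \ref{pro5.2} it
has finite projective dimension. We show that this is impossible.

In $E$ the element $\omega=e_x^{-1}e_y$ is fixed by $\gamma$ and has
square $-1$. It anticommutes with $e_x$ and commutes with $u$ and
$\bar z$. Let $f_\pm\in E_0$ be the idempotents on which
$\omega=\pm i$. Then $e_xf_\pm=f_\mp e_x\in E_{\pm1}$. It follows that
$\bar E_2=0$, and that $f_-\bar E$ lies in degrees $0$ and $1$. Note
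also that $u\in E_2$.

If $\lambda^l=-1$, the Koszul complex on $u,\bar z$ gives an exact
sequence
$$0\to E_2\to E_0\oplus E_0\to E_2\to0.$$
The first map has image in the radical, so the sequence does not split.
Hence $\pd E_2=\infty$.

If $\lambda^l=i$, put $L_j=f_-E_j$. Then $L_0$ and $L_1\cong f_+E_0$
are projective. The Koszul complex gives exact sequences
$$0\to L_3\to L_0\oplus L_1\to L_2\to0,\qquad
0\to L_0\to L_1\oplus L_2\to L_3\to0.$$
The first does not split, for the same reason as before. If $\pd L_2$
were finite, it would give $\pd L_3=\pd L_2-1$. But the second gives
$\pd L_2\leq\pd L_3$. So the summand $L_2$ of $E_2$ has infinite
projective dimension. This contradiction completes Case 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
The subgroup $G_1$ is generated by the reflections in $G$. So $A^{G_1}$
is a skew polynomial ring by \cite[Theorem 5.5]{KKZ2}. Since $A^G$ is
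AS Gorenstein, $G/G_1$ acts on $A^{G_1}$ with trivial homological
determinant \cite[Theorem 0.2]{KKZ1}.

By Lemma \ref{lem4.2}(1) and Theorem \ref{thm0.3}(1), $G/G_1$ is
generated by elements of reflection number $\leq3$ on $A^{G_1}$. By
Proposition \ref{pro6.1}, it is generated by bireflections of
$A^{G_1}$. Finally,
$$Tr_{A^{G_1}}(g,t)=\frac1{|G_1|}\sum_{h\in G_1}Tr_A(gh,t),$$
so a coset that is a bireflection of $A^{G_1}$ contains a bireflection
of $A$. These elements and the reflections generate $G$.
\end{proof}

\end{document}
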